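\documentclass[a4paper]{amsart}

\usepackage{amssymb}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ch}{char}
\DeclareMathOperator{\Ker}{Ker}
\newcommand{\el}{\mathbf{e}}
\newcommand{\op}{\mathrm{op}}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Thm}[Prop]{Theorem}
\newtheorem{Lem}[Prop]{Lemma}
\newtheorem{Cor}[Prop]{Corollary}

\theoremstyle{definition}
\newtheorem{Defi}[Prop]{Definition}
\newtheorem{Ex}[Prop]{Example}

\begin{document}

\title[Parameter curves for isotropic roots]{Parameter curves for the
  isotropic roots of wild hereditary algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

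\begin{abstract}
  Let $\Lambda$ be the tensor algebra of a species over an arbitrary
  field. We show that the endolength vector of every generic
  $\Lambda$-module is an imaginary root. Each primitive isotropic root
  belongs to exactly one generic module, and its proper multiples
  belong to none. Modulo the radical, the endomorphism ring of this
  module is the function field of a tame bimodule. This proves one
  inclusion in a conjecture of Ringel and settles its isotropic case.
  There is no assumption on the characteristic or on separability.
\end{abstract}

\maketitle

\section{Introduction}

A module is generic if it is indecomposable, of infinite length, and
of finite length over its endomorphism ring. Over a field which is not
algebraically closed, such modules take the place of families of
representations. A connected tame hereditary algebra has just
one~\cite{ringel:79}. Its endomorphism ring is the function field
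$k(\mathbb{X})$ of the noncommutative curve of genus zero which
parametrizes the simple regular modules~\cite{bgl:87,kussin:09}.
Kussin~\cite{kussin:08} computed many of these skew fields and
determined all the commutative ones, including inseparable examples.

It is natural to ask what remains of this for a wild hereditary
algebra. For finite dimensional representations of a quiver the answer
is given by the root system~\cite{kac:80}; see~\cite{hubery:04,fei:26}
for versions for species. Ringel~\cite{ringel:13} conjectured that the
endolength vectors of the generic modules are the positive imaginary
roots which are not proper multiples of isotropic roots. The counting
methods behind Kac's theorem do not apply here, since the endomorphism
ring of a generic module can be as large as a free skew field. We
prove, for every species over every field,
\begin{itemize}
\item that the endolength vector of a generic module is always a root
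  of the kind predicted by Ringel;
\item that each primitive isotropic root is the endolength vector of
  exactly one generic module, which need not be a brick;
\item that the endomorphism ring of this module is, modulo its radical,
  the function field of a tame bimodule which can be read off from the
  root.
\end{itemize}
Thus the tame picture recurs on every isotropic ray, and no new
function fields appear. Ringel's conjecture also predicts the existence
of a generic module for each non-isotropic imaginary root. We do not
prove this.

We use the deformed preprojective algebras and reflection functors of
Crawley-Boevey and Holland~\cite{cbh:98}, adapted to the modulated
graphs of~\cite{dlabringel:80}. The idea of lifting an indecomposable
module to such an algebra is due to Crawley-Boevey~\cite{cb:01}; see
also~\cite{cbvdb:04}. For finite dimensional modules there is an
obstruction, given by a trace. For generic modules we remove it by
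enlarging the skew field of coefficients, using Cohn's embedding
theorem. We then let the lift degenerate, and find the generic module
of a tame subalgebra as a composition factor of the limit.

\section{Generic modules and roots}

Let $k$ be a field. All algebras and skew fields are $k$-algebras, and
$k$ acts centrally on all bimodules. Let $S=F_1\times\dots\times F_n$
be a product of finite dimensional division algebras, with idempotents
$e_i$. Let $M$ be a finite dimensional $S$-bimodule whose tensor algebra
$\Lambda=T_S(M)$ is finite dimensional. This covers the path algebras of
acyclic quivers, all bimodule algebras, and all basic finite dimensional
hereditary algebras over a perfect field. Modules are left modules.

Put $M^*=\Hom_k(M,k)$ and $\overline{M}=M\oplus M^*$, and let $c_{ij}$
be the dimension of $e_i\overline{M}e_j$ over $F_j$. The reflection
$r_i$ of $\mathbb{Z}^n$ replaces the coordinate $d_i$ by
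$-d_i+\sum_jc_{ij}d_j$. The matrix $(2\delta_{ij}-c_{ij})$ is a
symmetrizable Cartan matrix, and \emph{root} refers to its root
system~\cite[Ch.~5]{kac:90}. For a quiver this is the usual one; in
general it is dual to the one used for dimension vectors over the $F_i$.
The \emph{fundamental set} consists of the vectors
$0\neq d\in\mathbb{N}^n$ with connected support and $r_id\geq d$ for
all $i$. Its translates under the Weyl group are the positive imaginary
roots. A root is \emph{isotropic} if the invariant quadratic form
vanishes on it. The positive isotropic roots are the multiples of the
\emph{primitive} ones,
$$\alpha=w\delta,$$
where $w$ is in the Weyl group and $\delta$ is the minimal positive null
vector of a connected Euclidean full subdiagram $J$. The subdiagram is
determined by $\alpha$. It defines a tame hereditary algebra
$\Lambda_J$, and we write $k(\mathbb{X}_J)$ for the endomorphism ring of
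its generic module $G_J$. This is the function field of the underlying
tame bimodule.

For an indecomposable module $G$ of finite endolength, the
\emph{endolength vector} $\el(G)$ has as $i$-th coordinate the length of
$e_iG$ over $\End(G)$. We will prove the following two theorems.

\begin{Thm}\label{Thm:roots}
  The endolength vector of a generic $\Lambda$-module is a positive
  imaginary root, and it is not a proper multiple of an isotropic root.
\end{Thm}

\begin{Thm}\label{Thm:curves}
  Let $\alpha=w\delta$ be a primitive isotropic root, belonging to the
  Euclidean subdiagram $J$. Up to isomorphism there is exactly one
  generic $\Lambda$-module $G$ with $\el(G)=\alpha$. Moreover,
  $$\End(G)/\rad\End(G)\simeq k(\mathbb{X}_J)$$
  as $k$-algebras.
\end{Thm}

A \emph{representation over} a skew field $D$ is a $\Lambda$-$D$-bimodule
$X$ of finite dimension over $D$. Its dimension vector is
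$(\dim_De_iX)_i$. We use the same words for other algebras in place of
$\Lambda$. A \emph{summand} of $X$ means a direct summand of the
underlying $\Lambda$-module, unless we say otherwise. For an extension
$D'\supseteq D$, the module $X\otimes_DD'$ is a direct sum of copies of
$X$. We recall three facts from~\cite{cb:92}.

\begin{itemize}
\item[(E1)] A module of finite endolength is a direct sum of copies of
  finitely many indecomposables $G_j$. Their endomorphism rings are local
  with nilpotent radical, and each summand is again a direct sum of
  copies of the $G_j$.
\item[(E2)] If the $G_j$ are the indecomposable summands of a
  representation $X$ over $D$, then $X$ has dimension vector
  $\sum m_j\el(G_j)$ with integers $m_j\geq1$. (The $m_j$ are the
  $D$-dimensions of the simple $\End(X)$-modules occurring in $X$.)
\item[(E3)] For each indecomposable $G$ of finite endolength there is a
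  representation $X\neq0$ over some skew field with $X\in\Add G$.
\end{itemize}
The last one combines the theory of characters in~\cite{cb:92} with
Schofield's theorem that a Sylvester rank function with bounded
denominators on a $k$-algebra comes from a simple artinian
algebra~\cite[Thm.~7.12]{schofield:85}.

\section{Connections}

Fix a linear form $\omega\colon S\to k$ such that $\omega(ab)$ is
symmetric and nondegenerate. Such a form exists also if $S$ is
inseparable. If $\ch k=0$ we take the trace of the regular
representation. There are unique bimodule maps $M\otimes_SM^*\to S$ and
$M^*\otimes_SM\to S$, written $(m|\varphi)$ and $(\varphi|m)$, whose
composite with $\omega$ is the evaluation. The Casimir elements
$c=\sum m_a\otimes\varphi_a$ and $c'=\sum\varphi'_b\otimes m'_b$ are
defined by $m=\sum m_a(\varphi_a|m)=\sum(m|\varphi'_b)m'_b$. They commute
with $S$. For $\lambda$ in the centre $Z(S)$ put
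$$\Pi^\lambda=T_S(\overline{M})/(c-c'-\lambda),\qquad \Pi=\Pi^0 .$$
Giving $M^*$ degree one and $\Lambda$ degree zero, $\Pi^\lambda$ is
filtered and $\Pi$ is graded. We have $\Pi=T_\Lambda(\Theta)$, where
$\Theta$ is the part of degree one.

For $\Lambda$-modules $N$, $N'$ and an $S$-linear map
$\xi\colon M^*\otimes_SN\to N'$ define $\mu(\xi)\colon N\to N'$ by
$$\mu(\xi)(y)=\sum m_a\,\xi(\varphi_a\otimes y)-\sum\xi(\varphi'_b\otimes
m'_by).$$
We call $\xi$ a \emph{Higgs field} from $N$ to $N'$ if $\mu(\xi)=0$. This
is the same as a $\Lambda$-linear map $\Theta\otimes_\Lambda N\to N'$. If
$N=N'$ and $\mu(\xi)=\lambda$, we call $\xi$ a
\emph{$\lambda$-connection}. This is the same as an extension of the
module structure to $\Pi^\lambda$.

These notions make sense over a purely transcendental extension
$k(u)=k(u_1,\dots,u_r)$, over which the $F_i$ remain division algebras.
We write $D(u)$ for the quotient skew field of the polynomial ring $D[u]$
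in central variables. If $b_1,\dots,b_r$ is a basis of $Z(S)$, we call
$\lambda=\sum u_ab_a$ the \emph{generic parameter}.

Let $X$ be a representation over $D$ which is projective as an
$S$-$D$-bimodule, and let $N$ be any $\Lambda$-$D$-bimodule. Put
$X^\natural=X\otimes_D\Hom_k(D,k)$. An $S$-$D$-linear map $f\colon X\to N$
has the \emph{coboundary} $df\colon M\otimes_SX\to N$, given by
$m\otimes y\mapsto mf(y)-f(my)$.

\begin{Lem}\label{Lem:duality}
  There is a trace form $\tr\colon\Hom_{S,D}(X,X^\natural)\to k$ with the
  following properties, in which all maps are $S$-$D$-linear.

  \textnormal{(1)} A map $h\colon N\to X^\natural$ has the form $\mu(\xi)$
  if and only if $\tr(hf)=0$ for all $\Lambda$-linear $f\colon X\to N$.

  \textnormal{(2)} A map $\eta\colon M\otimes_SX\to N$ is a coboundary if
  and only if
  $$\langle\psi,\eta\rangle:=\tr\Bigl(y\mapsto\sum\psi(\varphi'_b\otimes
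  \eta(m'_b\otimes y))\Bigr)$$
  vanishes for all Higgs fields $\psi$ from $N$ to $X^\natural$.
\end{Lem}
\begin{proof}
  For an $S$-$D$-bimodule $X=Z\otimes_kD$ we have
  $\Hom_{S,D}(X,X^\natural)=\End_S(Z)\otimes\Hom_k(D,k)$. On the first
  factor take the Hattori--Stallings trace followed by $\omega$, and on
  the second the evaluation at $1$. This form is symmetric, so it extends
  to projective bimodules and is additive on direct sums. The pairing
  $\tr(hf)$ identifies $\Hom_{S,D}(N,X^\natural)$ with the $k$-dual of
  $\Hom_{S,D}(X,N)$. The pairing $\langle\xi,\eta\rangle$ does the same
  for the spaces of maps $\xi$ and $\eta$, and its definition may
  equally be written with $c$ in place of $c'$. By additivity these
  statements need only be checked for $X=S\otimes D$, where they follow
  from the definition of the Casimir elements. They give
  $\langle\xi,df\rangle=-\tr(\mu(\xi)f)$. So $-\mu$ is the transpose of
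  $d$, which implies (1) and (2).
\end{proof}

For $D=k$ we have $X^\natural=X$, and nilpotent $S$-linear maps have trace
zero. In this case (2) is the Auslander--Reiten formula; it identifies
$\Theta\otimes_\Lambda-$ with $\tau^-$ and $\Pi$ with the preprojective
algebra of~\cite{bgl:87}.

Recall that the tensor ring of any bimodule over a skew field satisfies
the weak algorithm. It is therefore a fir, and embeds in a universal skew
field of fractions, over which the rank of a matrix is its inner
rank~\cite[Ch.~2 and~7]{cohn:06}.

\begin{Lem}\label{Lem:linear}
  Consider finitely many equations $\sum_ra_r\xi b_r=g$ in an unknown map
  $\xi$, where the $a_r$, $b_r$, $g$ are linear maps between finite
  dimensional right $D$-spaces. Assume that for each finite set of vectors
  there is a $k$-linear $\xi$ satisfying the equations on these vectors.
  Then there is a $D'$-linear solution over some skew field
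  $D'\supseteq D$.
\end{Lem}
\begin{proof}
  Choosing bases we obtain equations $\sum a\xi_jb=g$ with coefficients in
  $D$. By assumption they can be satisfied on any finite subset of $D$ by
  operators $\xi_j\in\End_k(D)$, where $D$ acts by left multiplication.
  Let $B$ be the $D$-bimodule generated by the $\xi_j$ and an element $h$
  commuting with $D$, subject to the relations $\sum a\xi_jb-gh=0$.

  If $h=0$ in $B$, then $h=\sum p_l\rho_lq_l$ for certain defining
  relations $\rho_l$ and $p_l$, $q_l\in D$. Substitute the identity for
  $h$, and for the $\xi_j$ operators which satisfy the equations on all
  $q_l$. Evaluating at $1$ gives $1=0$. So $h\neq0$, and the elements
  $\xi_jh^{-1}$ solve the equations in a skew field of fractions of
  $T_D(B)$.
\end{proof}

\begin{Prop}\label{Prop:connection}
  Let $X$ be a representation over $D$ without nonzero finite dimensional
  summands. After enlarging $D$, it has a $D$-linear $\lambda$-connection
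  for every $\lambda\in Z(S)$. Hence $X\otimes_DD(u)$ has a $D(u)$-linear
  one for every $\lambda\in Z(S)\otimes k(u)$.
\end{Prop}
\begin{proof}
  As $\mu$ is linear, it is enough to treat the members of a basis of
  $Z(S)$, one after the other. Let $Z\subseteq X$ be a finite dimensional
  submodule. No indecomposable summand of $Z$ splits off from $X$, so each
  inclusion factors through a left almost split map. Hence there is a
  finite dimensional submodule $Z'\supseteq Z$ such that $j\colon Z\to Z'$
  is a radical map. For every $\Lambda$-linear $f\colon Z'\to Z$ the map
  $\lambda jf$ is nilpotent. By Lemma~\ref{Lem:duality}(1) we get
  $\lambda j=\mu(\xi)$ for some $\xi\colon M^*\otimes_SZ\to Z'$. Extend
  $\xi$ to an $S$-linear map $M^*\otimes_SX\to X$. Then $\mu(\xi)=\lambda$
  holds on $Z$. Both this equation and $S$-linearity have the form
  required in Lemma~\ref{Lem:linear}.
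\end{proof}

\section{Reflections and lattices}

In this section $\lambda$ lies in $Z(S)\otimes k(u)$, where the set of
variables may be empty, and $\Pi^\lambda$ is formed over $k(u)$. For a
$\Pi^\lambda$-module $X$ and a vertex $i$ put $X_i=e_iX$ and
$X^\oplus=e_i\overline{M}\otimes_SX$. The actions of $e_i\overline{M}$ and
$\overline{M}e_i$ amount to $F_i$-linear maps
$$\pi\colon X^\oplus\to X_i,\qquad \iota\colon X_i\to X^\oplus,\quad
\iota(y)=\sum m_a\otimes\varphi_ay-\sum\varphi'_b\otimes m'_by ,$$
and the relation at $i$ reads $\pi\iota=\lambda_i$. The following is the
construction of~\cite{cbh:98}.

\begin{Lem}\label{Lem:reflection}
  There is a linear involution $r_i$ of $Z(S)$ such that, if
  $\lambda_i\neq0$, there is an equivalence
  $\Mod\Pi^\lambda\to\Mod\Pi^{r_i\lambda}$. It commutes with change of
  coefficients and acts on dimension vectors by $r_i$. If $\ch k=0$, then
  $r_i$ preserves $k^n\subseteq Z(S)$, and there
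  $r_i\lambda\cdot r_id=\lambda\cdot d$.
\end{Lem}
\begin{proof}
  Replace $X_i$ by $\Ker\pi$, let $\iota'$ be the inclusion, and put
  $\pi'=\iota\pi-\lambda_i$. Then $\pi'\iota'=-\lambda_i$ and
  $\iota'\pi'=\iota\pi-\lambda_i$. The relation at $j\neq i$ involves
  $\pi$ and $\iota$ only through $\iota\pi$. Substituting, we find that
  $\lambda_j$ increases by the $j$-th component of the central element
  $$\sum(m_a|\lambda_i\varphi_a)+\sum(\varphi'_b|\lambda_im'_b).$$
  Together with $\lambda_i\mapsto-\lambda_i$ this defines $r_i$. Since
  $X^\oplus=\iota(X_i)\oplus\Ker\pi$, the construction is inverse to
  itself and has the stated properties. If $\omega$ is the regular trace
  and $\lambda_i\in k$, the component above is $c_{ij}\lambda_i$, which
  gives the last assertion.
\end{proof}

\begin{Prop}\label{Prop:root}
  If $G$ is generic, then $\el(G)$ is a positive imaginary root.
\end{Prop}
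\begin{proof}
  Let $\lambda$ be the generic parameter. All its components remain
  nonzero under any invertible linear transformation of $Z(S)$, so every
  sequence of reflections is allowed. By (E3) and
  Proposition~\ref{Prop:connection} there is a representation of
  $\Pi^\lambda$ whose underlying module is a nonzero object of $\Add G$.
  Reflect it as long as this lowers the total dimension. We reach a
  representation whose dimension vector $d\neq 0$ satisfies $r_id\geq d$
  for all $i$.

  If the support of $d$ were disconnected, this representation would split
  into two with non-proportional dimension vectors. So would the original
  one, contrary to (E1) and (E2). Hence $d$ is in the fundamental set.
  It is a multiple of a Weyl group translate of $\el(G)$, so that
  translate is in the fundamental set too.
\end{proof}

Let $D$ be a skew field with $k(u)$ in its centre. Let $s$ be a further
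central variable and $\mathcal{O}\subseteq D(s)$ the ring of elements of
degree at most zero. A \emph{lattice} in a representation $X$ of
$\Pi^\lambda$ over $D(s)$ is a finitely generated $\mathcal{O}$-submodule
$L$ which spans $X$ and is stable under $\Lambda$ and $s^{-1}M^*$. Its
\emph{reduction} $\overline{L}=L/s^{-1}L$ is a representation of $\Pi$
over $D$. If $a\in\Pi^\lambda$ has degree $m$, then $s^{-m}a$ acts on
$\overline{L}$ as the symbol $\overline{a}$.

Let $\mathfrak{m}\subseteq\Pi$ be the ideal generated by $\overline{M}$.
A simple representation of $\Pi$ is \emph{trivial} if $\mathfrak{m}$
annihilates it.

\begin{Lem}\label{Lem:lattice}
  Let $\lambda_i\neq0$. For every lattice $L$ in $X$ there is a lattice
  $L'$ in the reflected representation such that $\overline{L}$ and
  $\overline{L'}$ have the same nontrivial composition factors.
\end{Lem}
\begin{proof}
  Put $L^\oplus=(e_iM\otimes_SL)\oplus(e_iM^*\otimes_Ss^{-1}L)$. The
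  lattice conditions at $i$ are $\pi(L^\oplus)\subseteq L_i$ and
  $\iota(L_i)\subseteq sL^\oplus$. Hence $L'_i=\Ker\pi\cap sL^\oplus$ and
  $L'_j=L_j$ for $j\neq i$ define a lattice. The maps $\iota\pi$ and
  $\iota'\pi'$ from $L^\oplus$ to $sL^\oplus$ agree modulo $L^\oplus$. So
  $(1-e_i)\overline{L}$ and $(1-e_i)\overline{L'}$ agree as
  representations of $(1-e_i)\Pi(1-e_i)$. This determines the composition
  factors not annihilated by $1-e_i$, and all others are trivial.
\end{proof}

\section{Stable filtrations}

\begin{Defi}
  A submodule of a $\Lambda$-module $X$ is \emph{stable} if it is preserved
  by all $\Lambda$-endomorphisms and all Higgs fields of $X$.
\end{Defi}

No linearity over a skew field is asked of these maps. If $F$ is stable,
then all homomorphisms and Higgs fields between direct sums of copies of
$X$ respect the corresponding sums of copies of $F$. In a representation
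over $D$ the stable submodules are $D$-subspaces. So there is a
composition series of stable submodules.

The next result is in the spirit of Lusztig's theorem that the nilpotent
variety is Lagrangian~\cite{lusztig:91}.

\begin{Prop}\label{Prop:stable}
  Let $0=X^0\subseteq\dots\subseteq X^l=X$ be stable submodules of a
  representation over $D$. If $X$ has a generic summand, then so has one
  of the factors $Y^j=X^j/X^{j-1}$.
\end{Prop}
\begin{proof}
  Assume that $Y^j\in\Add N_j$ with $N_j$ finite dimensional, for all $j$.
  Let $Z_j\subseteq Y^j$ be a finite dimensional submodule containing the
  images of a $D$-basis of $\Hom(N_j,Y^j)$. The multiplication
  $Z_j\otimes_kD\to Y^j$ splits over $\Lambda$. By Lemma~\ref{Lem:linear}
  we may enlarge $D$ so that it has a $\Lambda$-$D$-linear section
  $\sigma_j$. In particular $Y^j$ is then projective as an
  $S$-$D$-bimodule, and $X=\bigoplus Y^j$ as such a bimodule.

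  Now $\sigma=\bigoplus\sigma_j$ is an $S$-$D$-linear section of
  $X\otimes_kD\to X$. The kernel of the latter map is
  $N=X\otimes_D\Omega$, where $\Omega$ is the kernel of
  $D\otimes_kD\to D$. The coboundary $d\sigma$ takes values in $N$, and it
  maps $M\otimes X^j$ into $X^{j-1}\otimes_D\Omega$. As $\Lambda$-modules,
  $N$ and $X^\natural$ are direct sums of copies of $X$. So each Higgs
  field $\psi$ from $N$ to $X^\natural$ respects the filtrations, and
  $\langle\psi,d\sigma\rangle$ is the trace of a strictly triangular map.
  By Lemma~\ref{Lem:duality}(2) we get $d\sigma=df$ with $f\colon X\to N$.

  Thus $\sigma-f$ is a $\Lambda$-$D$-linear section. Its image lies in
  $Z\otimes_kD$ for a finite dimensional submodule $Z\subseteq X$. Hence
  $X\in\Add Z$, and $X$ has no generic summand.
\end{proof}

Let $Y$ be a factor of a stable composition series of $X$. An element of
$\Theta^{\otimes m}$ acts on $Y$ once we choose a sequence of $m$ Higgs
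fields of $X$. For a graded ideal $\mathfrak{b}$ of $\Pi$, let
$\mathfrak{b}*Y$ be the sum of the images of its homogeneous elements,
over all such choices. This submodule is preserved by the endomorphisms
and Higgs fields of $X$, so it is $0$ or $Y$. Also
$(\mathfrak{b}\mathfrak{c})*Y=\mathfrak{b}*(\mathfrak{c}*Y)$.

\begin{Lem}\label{Lem:universal}
  There are a skew field $D_1\supseteq D$ and a $D_1$-linear Higgs field
  $\psi$ on $X\otimes_DD_1$ with the following property. If a product of
  graded ideals annihilates the subquotient $Y\otimes_DD_1$ of the
  $\Pi$-module $(X\otimes_DD_1,\psi)$, then $\mathfrak{b}*Y=0$ for one of
  these ideals $\mathfrak{b}$.
\end{Lem}
\begin{proof}
  Consider the $D$-bimodule
  $\mathcal{E}=\Hom_D(X,D)\otimes_\Lambda\Theta\otimes_\Lambda X$ and the
  canonical map $\psi\colon\Theta\otimes_\Lambda X\to
  X\otimes_D\mathcal{E}$. Let $D_1$ be a skew field containing
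  $T_D(\mathcal{E})$. Every Higgs field of $X$ is $(1\otimes\ell)\psi$ for
  a left $D$-linear map $\ell\colon\mathcal{E}\to D$. The composite of $m$
  such fields is obtained from
  $\psi^m\colon\Theta^{\otimes m}\otimes X\to
  X\otimes\mathcal{E}^{\otimes m}$ by applying the left $D$-linear map
  $$\varepsilon_1\otimes\dots\otimes\varepsilon_m\mapsto
  \ell_1(\varepsilon_1\ell_2(\varepsilon_2\cdots\ell_m(\varepsilon_m)\cdots)).$$
  So a graded ideal $\mathfrak{c}$ annihilating $Y\otimes_DD_1$ satisfies
  $\mathfrak{c}*Y=0$. The remarks before the lemma finish the proof.
\end{proof}

\section{Uniqueness in the isotropic case}\label{sec:unique}

Fix a primitive isotropic root $\alpha=w\delta$ and a sequence of
reflections leading from $\alpha$ to $\delta$. We fix $\lambda$ such that
Lemma~\ref{Lem:reflection} applies at each step, as follows.
\begin{itemize}
\item If $\ch k>0$, let $\lambda$ be the generic parameter.
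\item If $\ch k=0$, take no variables $u$ and choose
  $\lambda\in\mathbb{Q}^n$ with $\lambda\cdot\alpha=0$. The requirement is
  that $\lambda\cdot\beta\neq0$ for finitely many real roots $\beta$. This
  can be met, as none of them is proportional to $\alpha$.
\end{itemize}
We obtain an equivalence $\Psi\colon\Mod\Pi^\lambda\to\Mod\Pi^{\lambda'}$,
with inverse $\Phi$. The $\Pi^{\lambda'}$-modules supported on $J$ are the
modules over the deformed preprojective algebra $R=\Pi_J^{\lambda'}$ of
$\Lambda_J$.

We recall what we need about $\Lambda_J$;
see~\cite{ringel:79,bgl:87,cb:91,kussin:09}, and also~\cite{ahk:26}.

\begin{itemize}
\item[(T1)] We have $\el(G_J)=\delta$. A module which is both generated
  and cogenerated by $G_J$ is torsionfree and divisible, hence in
  $\Add G_J$. This subcategory is $\Mod A$ for an epimorphism
  $\Lambda_J\to A$ with $A$ simple artinian, and $\tau^-$ and $\tau$
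  restrict to equivalences of it.
\item[(T2)] The preprojective algebra $\Pi_J$ is prime and noetherian, of
  finite Gelfand--Kirillov dimension. Its localization at the homogeneous
  regular elements is the graded simple artinian ring
  $\widetilde{A}=\bigoplus_{m\in\mathbb{Z}}\tau^{-m}A$, with $A$ in degree
  zero.
\end{itemize}
Choose a vertex $v\in J$ with $\delta_v=1$, and put $e=e_v$ and $E_J=eAe$.
Then $E_J=k(\mathbb{X}_J)^{\op}$. It is finite dimensional over its
centre, which is a function field in one variable. Over $k(u)$ the rings
$E_J$ and $\widetilde{A}$ are replaced by $E_J(u)$ and the corresponding
localization $\widetilde{A}(u)$ of $\widetilde{A}[u]$.

We call a nonzero representation of $\Pi$ \emph{nondegenerate} if it is an
$\widetilde{A}$-module. This means that the underlying module is in
$\Add G_J$ and the Higgs field $\Theta\otimes_\Lambda Y\to Y$, formed over
$\Lambda_J$, is bijective. Nonzero subquotients are again nondegenerate,
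since homogeneous regular elements act bijectively on them. A
nondegenerate representation is not annihilated by any nonzero homogeneous
element of $\Pi_J$, and its dimension vector is a multiple of $\delta$.
Extending coefficients from $D$ to $D(u)$ gives an
$\widetilde{A}(u)$-module, as one sees from leading coefficients. Over
$k(u)$ we use the word in this sense.

\begin{Lem}\label{Lem:simple}
  Let $Y$ be a $\Lambda_J$-module with $G_J$ as a summand. Assume that no
  submodule other than $0$ and $Y$ is preserved by a given set of
  endomorphisms and Higgs fields. Then $Y\in\Add G_J$, and one of these
  Higgs fields is nonzero.
\end{Lem}
\begin{proof}
  The trace of $G_J$ in $Y$ is preserved since $\tau^-G_J\simeq G_J$, and
  the reject is preserved since $\tau G_J\simeq G_J$. So the trace is $Y$,
  the reject is $0$, and (T1) applies. If all the Higgs fields were zero,
  the nonzero proper submodule $MY$ would be preserved.
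\end{proof}

We will use the following construction several times. Let $X$ be a
representation over $D$ whose dimension vector is a multiple of $\alpha$.
Let $\psi$ be a $D$-linear Higgs field on $X$, and $\xi$ a $D(u)$-linear
$\lambda$-connection on $X\otimes D(u)$. Put
\begin{equation}\label{eq:pencil}
  \widetilde{X}=\bigl(X\otimes_DD(u)(s),\ \xi+s\psi\bigr),\qquad
  \widetilde{Y}=\Psi\widetilde{X}.
\end{equation}
The dimension vector of $\widetilde{Y}$ is a multiple of $\delta$, so it
is a representation of $R$. The lattice $X\otimes_D\mathcal{O}$ in
$\widetilde{X}$ has reduction $(X\otimes D(u),\psi)$. By
Lemma~\ref{Lem:lattice} there is a lattice $L$ in $\widetilde{Y}$ whose
reduction has the same nontrivial composition factors.

\begin{Lem}\label{Lem:factor}
  Let $G$ be generic with $\el(G)$ a multiple of $\alpha$, and let
  $0\neq X\in\Add G$ be a representation over $D$. After enlarging $D$
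  there are $\xi$ and $\psi$ as above such that $(X,\psi)$ has a
  nondegenerate composition factor.
\end{Lem}
\begin{proof}
  Choose $\xi$ by Proposition~\ref{Prop:connection}, and then $D_1$ and
  $\psi$ by Lemma~\ref{Lem:universal}. By Proposition~\ref{Prop:stable}
  some factor $Y$ of a stable composition series of $X$ has a generic
  summand. Let $\mathfrak{p}\subseteq\Pi$ be the ideal generated by the
  $e_i$ with $i\notin J$. By~\eqref{eq:pencil}, applied over $D_1$, each
  composition factor of $(X\otimes D_1(u),\psi)$ is annihilated by
  $\mathfrak{p}$ or by $\mathfrak{m}$. Hence $\mathfrak{p}*Y=0$ or
  $\mathfrak{m}*Y=0$. The second is impossible as $Y$ is not semisimple.
  So $Y$ is a $\Lambda_J$-module.

  By Lemma~\ref{Lem:simple} we have $Y\in\Add G_J$ and $\Pi_{>0}*Y\neq0$.
  Therefore no power of $\Pi_{>0}$ annihilates $Y\otimes D_1$. The images
  of the powers of $\psi$ on $Y\otimes D_1$ form a descending chain of
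  nonzero $D_1$-subspaces in $\Add G_J$. On its last member $\psi$ is
  surjective, hence bijective. This member is nondegenerate.
\end{proof}

\begin{Lem}\label{Lem:Q}
  In the situation of~\eqref{eq:pencil}, assume that $(X,\psi)$ has a
  nondegenerate composition factor.

  \textnormal{(1)} We have $\gr R=\Pi_J\otimes k(u)$. So $R$ is prime
  noetherian, with a simple artinian quotient ring $Q$. Each $q\in Q$ has
  the form $b^{-1}a$ with $a$, $b\in R$ and $\overline{b}$ regular, and
  $\deg q=\deg a-\deg b$ defines a filtration with
  $\gr Q=\widetilde{A}(u)$. In particular $eQe$ is a valued skew field
  with residue skew field $E_J(u)$.

  \textnormal{(2)} There is a decomposition of representations
  $\widetilde{Y}=\widetilde{Y}_t\oplus N$, with $\widetilde{Y}_t$ torsion
  and $N$ a $Q$-module. Every nondegenerate composition factor of
  $\overline{L}$ occurs in the reduction of the projection of $L$ to $N$.
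  In particular $N\neq0$.
\end{Lem}
\begin{proof}
  (1) The kernel of $\Pi_J\otimes k(u)\to\gr R$ annihilates
  $\overline{L}$, so it is zero. For $q\in Q$ the left ideal
  $I=\{b\in R\mid bq\in R\}$ contains a regular element. Thus $R/I$, and
  with it $\gr R/\gr I$, has smaller Gelfand--Kirillov dimension than
  $\gr R$. It follows that $\gr R/\gr I$ is torsion
  (see~\cite[Ch.~8]{mr:87}), so $\gr I$ contains a homogeneous regular
  element. Hence the elements with regular symbol form a left Ore set with
  localization $Q$. Multiplication by them adds degrees, which gives the
  filtration and its graded ring. All nonzero homogeneous elements of
  $e\widetilde{A}(u)e$ are invertible, and the last assertion follows.

  (2) The torsion submodule $\widetilde{Y}_t$ is a finite dimensional
  subspace, so one regular element annihilates it. Regular elements act
  injectively, hence bijectively, on $\widetilde{Y}/\widetilde{Y}_t$.
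  Choose a regular $b$ such that $N=b\widetilde{Y}$ has least dimension.
  By the right Ore condition $N$ lies in $b'\widetilde{Y}$ for all regular
  $b'$, and it is a submodule. It maps onto
  $\widetilde{Y}/\widetilde{Y}_t$, and bijectively so by minimality. The
  reduction of $L\cap\widetilde{Y}_t$ is annihilated by a nonzero symbol,
  so it has no nondegenerate composition factor.
\end{proof}

\begin{Prop}\label{Prop:unique}
  Let $G$ be generic with $\el(G)$ a multiple of $\alpha$. Then
  $\el(G)=\alpha$, and the $\Lambda$-module $\Phi(Qe)$ is a direct sum of
  copies of $G$. In particular $G$ is unique.
\end{Prop}
\begin{proof}
  Apply (E3) and the two preceding lemmas. The module $N$ is a nonzero
  direct sum of copies of the simple $Q$-module $Qe$, and $\Phi N$ is a
  summand of $\widetilde{X}\in\Add G$. So $\Phi(Qe)\in\Add G$, and this
  module does not depend on $G$.

  Let $\el(G)=m\alpha$. Regard $Qe$ as a representation over $eQe$. By
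  (E2) the dimension vector of $\Phi(Qe)$ is a multiple of $m\alpha$, so
  that of $Qe$ is a multiple of $m\delta$. Its coordinate at $v$ is $1$.
  Hence $m=1$, and $\Phi(Qe)$ has dimension vector $\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:roots}]
  Combine Propositions~\ref{Prop:root} and~\ref{Prop:unique}.
\end{proof}

\section{Existence and the function field}

We keep the notation of Section~\ref{sec:unique}, and now pass to
commutative coefficients.

\begin{Lem}\label{Lem:constant}
  Let $K/k$ be purely transcendental and $X$ a representation over $K$.
  Then $X=X'\oplus(Z\otimes K)$ as a representation, where $Z$ is finite
  dimensional and $X'$ has no nonzero finite dimensional summand.
\end{Lem}
\begin{proof}
  Let $Z$ be a finite dimensional indecomposable summand of $X$. The
  inclusion and the projection induce $K$-linear maps
  $Z\otimes K\to X\to\Hom_k(K,Z)$, and the last term is a direct sum of
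  copies of $Z\otimes K$. The ring $\End(Z)\otimes K$ is local with radical
  $\rad\End(Z)\otimes K$. The components of the composite cannot all lie
  in this radical, since evaluation at $1$ gives the identity of $Z$. So
  $Z\otimes K$ splits off, and we use induction.
\end{proof}

Let $K=k(t)$ and $\partial=d/dt$. As an $S\otimes K$-module, a
representation $H$ over $K$ is extended from $k$. After choosing a
$k$-form we can differentiate the structure map
$x\colon M\otimes_SH\to H$. Modulo coboundaries, $\partial x$ does not
depend on the choice.

\begin{Lem}\label{Lem:commutative}
  Let $H$ be generic with $\el(H)=\alpha$. Assume that
  $\overline{E}=\End(H)/\rad\End(H)$ is finite dimensional over a central
  subfield $k(t)$. Replace $t$ by a suitable power and lift it to
  $\End(H)$. Then $H$ is a representation over $K=k(t)$, of dimension
  vector $[\overline{E}:K]\,\alpha$, and

  \textnormal{(1)} $H\otimes_KK(u)$ has a $K(u)$-linear
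  $\lambda$-connection $\xi$;

  \textnormal{(2)} $H$ has a $K$-linear Higgs field $\psi$ with
  $\langle\psi,\partial x\rangle\neq0$.

  \noindent The same holds for $G_J$, with $\delta$ and $\lambda'$ in place
  of $\alpha$ and $\lambda$.
\end{Lem}
\begin{proof}
  Nonzero polynomials in $t$ are units of the local ring $\End(H)$, which
  gives the $K$-structure and the dimension vector. We use
  Lemma~\ref{Lem:duality} with base field $K$.

  (1) Let $\ch k=0$, and let $f$ be a $K$-linear endomorphism of $H$. All
  composition factors of $H$ over $\End(H)$ are isomorphic, so $f$ has the
  same trace on each of them. Hence $\tr(\lambda f)$ is a multiple of
  $\lambda\cdot\alpha=0$.

  Let $\ch k=p$. Put $K_m=k(t^{p^m})$, and let $\Gamma_m$ be the ring of
  $K_m$-linear endomorphisms. The images of the $\Gamma_m$ in
  $\overline{E}$ form an ascending chain of $k(t)$-subspaces. So for large
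  $m$ each $f\in\Gamma_{m+1}$ is a sum $f_0+f_1$ with $f_0\in\Gamma_m$ and
  $f_1$ nilpotent. Take $K=K_{m+1}$, and let $b\in Z(S)$. Then
  $\tr(bf_1)=0$. Also $\tr(bf_0)=0$, because it is obtained by applying
  the trace of the inseparable extension $K_m/K$. So there are
  $b$-connections for all $b$, and we take a linear combination.

  (2) Otherwise $\partial x$ is a coboundary. Then $\nabla=\partial+f$ is a
  $\Lambda$-endomorphism of $H$ for some $K$-linear $f$. But
  $\nabla t-t\nabla=1$, whereas $t$ is central modulo the radical.
\end{proof}

\begin{Prop}\label{Prop:exist}
  There is a generic module with endolength vector $\alpha$.
\end{Prop}
\begin{proof}
  Apply Lemma~\ref{Lem:commutative} to $G_J$ and put $K'=K(u,s)$. Consider
  the representation $V=(G_J\otimes_KK',\xi+s\psi)$ of $R$, and let
  $X=\Phi V$. The derivations $\partial/\partial s$ and
  $\partial/\partial t$ of $K'$ define two self-extensions of each of
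  these representations, by change of coefficients to the dual numbers
  over $K'$. They correspond under $\Phi$.

  Assume that $X$ has no generic summand. By Lemma~\ref{Lem:constant} its
  underlying representation is $Z\otimes K'$. Both self-extensions of $X$
  are then given by Higgs fields $\psi_s$, $\psi_t$, the derivatives of
  its connection $\xi'$. As $\mu$ is linear,
  $$\begin{pmatrix}
    \xi'&\psi_s&0\\ 0&\xi'&\psi_t\\ 0&0&\xi'
  \end{pmatrix}$$
  is a $\lambda$-connection on $(Z\otimes K')^3$. Apply $\Psi$. In
  suitable coordinates, $M$ and $M^*$ act on the result by matrices
  $$\begin{pmatrix}
    x&0&x''\\ 0&x&\partial x\\ 0&0&x
  \end{pmatrix},\qquad
  \begin{pmatrix}
    \xi+s\psi&\psi&\xi''\\ 0&\xi+s\psi&*\\ 0&0&\xi+s\psi
  \end{pmatrix}.$$
  Take the trace of the upper right entry of the relation. The terms
  containing $x''$ or $\xi''$ cancel in pairs, and what remains is
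  $\langle\psi,\partial x\rangle=0$. This is a contradiction.

  So in the decomposition $X=X'\oplus(Z\otimes K')$ of
  Lemma~\ref{Lem:constant} we have $X'\neq0$. The diagonal block of the
  connection is a $\lambda$-connection on $Z\otimes K'$. Hence $w^{-1}$
  maps its dimension vector into $\mathbb{N}^n$. For each indecomposable
  summand $G$ of $X'$, the vector $w^{-1}\el(G)$ is a positive imaginary
  root by Proposition~\ref{Prop:root}. By (E2) a combination of all these
  vectors with positive coefficients is a multiple of $\delta$. So
  $w^{-1}\el(G)$ is supported on $J$, and is therefore a multiple of
  $\delta$. Now use Proposition~\ref{Prop:unique}.
\end{proof}

Let $G$ be this module. Choose a simple $\End(G)$-submodule
$T(G)\subseteq G$, and let $E$ be its endomorphism ring. Thus
$E^{\op}\simeq\End(G)/\rad\End(G)$. Putting $T(G^{(I)})=T(G)^{(I)}$ we
obtain a functor on $\Add G$, on which $E$ acts naturally.

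The functor $T\Phi$ is defined on $\Mod Q$ and preserves direct sums. Its
value at $Qe$ has dimension one over $eQe$, since $\Phi(Qe)$ has dimension
vector $\el(G)$. So there is a natural isomorphism
\begin{equation}\label{eq:T}
  T(\Phi N)\simeq eN\qquad(N\in\Mod Q),
\end{equation}
and the action of $E$ is given by a $k[u]$-algebra homomorphism
$\gamma\colon E[u]\to eQe$.

\begin{Lem}\label{Lem:residue}
  For $0\neq y\in E[u]$ the element $\gamma(y)$ has degree zero. Taking
  residues gives an embedding $\varrho\colon E(u)\to E_J(u)$ over $k(u)$.
  Consequently $E$ is finite dimensional over a central subfield $k(t)$.
\end{Lem}
\begin{proof}
  Regard $\Phi(Qe)$ merely as a representation $X$ of $\Lambda$ over a
  skew field $D$. Apply Lemma~\ref{Lem:factor} and form~\eqref{eq:pencil},
  with variables $u$ that are new over $D$. Here $\overline{L}$ has
  dimension vector $\delta$, so it coincides with its nondegenerate
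  composition factor. Hence $\widetilde{Y}$ is a $Q$-module, and
  $bL=s^{\deg b}L$ whenever $\overline{b}$ is regular. It follows that
  $q\,eL=s^{\deg q}eL$ for $0\neq q\in eQe$.

  By~\eqref{eq:T} the line $e\widetilde{Y}$ is $T(X)\otimes_DD(u)(s)$. In
  a basis taken from $T(X)$, the element $y$ acts by a nonzero element of
  $D[u]$, which has degree zero in $s$. This proves the first two
  assertions.

  As $E$ embeds in $E_J(u)$, it satisfies a polynomial identity, so it is
  finite dimensional over its centre $Z(E)$. The field $Z(E)(u)$ embeds in
  $E_J(u)$. Hence $Z(E)$ is finitely generated over $k$, of transcendence
  degree at most one. The degree is not zero, as $G$ is infinite
  dimensional.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:curves}]
  By Propositions~\ref{Prop:unique} and~\ref{Prop:exist} it remains to
  show that $E\simeq E_J$. By Lemma~\ref{Lem:residue} we may apply
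  Lemma~\ref{Lem:commutative} to $G$. We obtain $K=k(t)$, $\xi$ and $\psi$,
  and form~\eqref{eq:pencil} with $X=G$ and $D=K$.

  We claim that $(G,\psi)$ has a nondegenerate composition factor $C$.
  Suppose that no composition factor has a generic summand. Then all of
  them are extended from $k$ as representations of $\Lambda$, by
  Lemma~\ref{Lem:constant}. For a suitable $k$-form, $\partial x$ is then
  strictly triangular and $\psi$ is triangular, contrary to
  $\langle\psi,\partial x\rangle\neq0$. So some factor $C$ has a generic
  summand. The representation $C(u)=C\otimes_KK(u)$ is simple and
  nontrivial. It therefore occurs in $\overline{L}$ and is supported on
  $J$. By Lemma~\ref{Lem:simple} we have $C\in\Add G_J$, and $\psi\neq0$
  on $C$. By simplicity $\psi$ is surjective on $C$, which proves the
  claim.

  Let $N$ be as in Lemma~\ref{Lem:Q}, and put $q=\gamma(t)$. The central
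  element $t\in E$ acts on $T(\widetilde{X})=T(G)\otimes_KK(u)(s)$ as the
  scalar $t$. By~\eqref{eq:T}, $q$ acts on $eN$ as this scalar. Write
  $q=b^{-1}a$ with $\overline{b}$ regular and $\deg a=\deg b$. Then
  $a-t\,be$ annihilates $N$, so $\overline{a}-t\,\overline{b}e$
  annihilates $C(u)$. In other words, $\varrho(t)$ acts on $eC(u)$ as the
  scalar $t$.

  Write $\varrho(t)=f^{-1}g$ with $f$, $g\in E_J[u]$. Then $g=tf$ as
  operators. Comparing coefficients we find $t_0\in E_J$ which acts on
  $eC$ as the scalar $t$. As skew fields act faithfully, $t_0$ is central
  and $\varrho(t)=t_0$. Now $eC$ is a nonzero vector space over $E_J$, so
  $$[E_J:k(t_0)]\ \leq\ \dim_KeC\ \leq\ \dim_{K(u)}e\overline{L}\ =\
  [E:k(t)].$$
  Identify $t_0$ with $t$. The embedding
  $\varrho\colon E\otimes_KK(u)\to E_J\otimes_KK(u)$ is $K(u)$-linear, and
  by this inequality it is bijective. Since $K$ is infinite, we can
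  specialize the variables $u$ in $K$ and obtain an isomorphism
  $E\simeq E_J$.
\end{proof}

\section{Consequences}

Theorem~\ref{Thm:curves} carries the known results on tame bimodules over
to all isotropic roots. In particular~\cite[Thm.~6.1]{kussin:08} gives the
following.

\begin{Cor}
  The generic $\Lambda$-modules $G$ with isotropic endolength vector
  yield only finitely many skew fields $\End(G)/\rad\End(G)$, at most one
  for each Euclidean subdiagram. Such a skew field is commutative exactly
  when the tame bimodule of the subdiagram is, over its centre and up to
  duality, the Kronecker bimodule, a quaternion skew field, or a field
  extension of degree four without a primitive element. For a quiver it
  is always $k(t)$.
\end{Cor}

The generic module also governs the finite dimensional modules on its
ray. For an indecomposable $N$ of finite endolength and a finite
dimensional module $Z$, let $\chi_N(Z)$ be the length of $\Hom(Z,N)$ over
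$\End(N)$.

\begin{Cor}
  Let $\alpha$ and $G$ be as in Theorem~\ref{Thm:curves}. Fix $m\geq1$ and
  a finite dimensional module $Z$. Then $\chi_N(Z)=m\chi_G(Z)$ for all but
  finitely many finite dimensional indecomposables $N$ with
  $\el(N)=m\alpha$.
\end{Cor}
\begin{proof}
  Otherwise take a pointwise accumulation point $\chi$ of the functions
  $\chi_N$ of infinitely many exceptions. It is a character, hence a
  finite sum of characters $\chi_H$ of indecomposables~\cite{cb:92}. For a
  finite dimensional indecomposable $Z_0$, let $Z_0\to Z_1$ be left almost
  split with cokernel $Z_2$. The number
  $\chi_H(Z_0)-\chi_H(Z_1)+\chi_H(Z_2)$ is $1$ if $H\simeq Z_0$, and $0$
  otherwise. It therefore vanishes for $\chi$, so all the $H$ which occur
  are generic. Their endolength vectors are imaginary roots with sum
  $m\alpha$. Applying $w^{-1}$ shows that each is a multiple of $\alpha$.
  Thus $\chi=m\chi_G$, a contradiction.
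\end{proof}

\begin{Ex}
  Let $k=\mathbb{F}_2(a^2,b^2)$ and $F=\mathbb{F}_2(a,b)$. Take
  $F_1=F_3=k$ and $F_2=F$, with $e_2Me_1=F$, $e_3Me_1=k$ and $e_2Me_3=F$.
  This algebra is wild. The subdiagram $J=\{1,2\}$ is the inseparable
  tame bimodule of~\cite{kussin:08}, with $\delta=(1,2,0)$. Its function
  field is the quotient field of $k[U,V]/(b^2U^2+a^2V^2+1)$, which is not
  separably generated over $k$. By Theorem~\ref{Thm:curves} this field
  occurs for each of the infinitely many roots $w\delta$.

  Already for $r_3\delta=(1,2,3)$ the generic module is not a brick. It is
  obtained from $G_J$ by universal extensions with the simple module $S_3$
  below and above. So it has nonzero nilpotent endomorphisms, factoring
  through $S_3$. The radical in Theorem~\ref{Thm:curves} can therefore not
  be omitted.
\end{Ex}

\end{document}
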